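\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}{{\bf Proof.}}{\hfill$\Box$\\}
\newenvironment{definition}{{\vskip 3ex\bf Definition.} }{\\}
\newenvironment{remark}{{\vskip 3ex\bf Remark.} }{\\}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bD}{\mathbf{D}}

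\title{\bf Local equivalence of smooth rank 3 distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the local equivalence problem for smooth bracket-generating distributions of rank 3, in all dimensions and near generic points. Two such distributions are equivalent if and only if their jets of a certain finite order can be matched pointwise, smoothly in the point. Nothing is assumed about the growth vector, and the symmetry algebra may be infinite dimensional. In particular, a formally homogeneous rank 3 distribution is locally homogeneous. The result is sharp: in every rank greater than 3 there is a smooth distribution which is formally flat at all points and flat on no open set.
\end{abstract}

{\bf Keywords:} vector distributions, equivalence problem, Lie equations

\section{Introduction}\label{s1}
Since the paper of \'E.~Cartan \cite{C} on rank 2 distributions in dimension five, distributions have been classified mainly by means of canonical frames. General constructions of such frames are due to N.~Tanaka \cite{T} and T.~Morimoto \cite{Mo}. Rank 2 was treated in all dimensions by B.~Doubrov and I.~Zelenko \cite{DZ1} and by N.~Day and I.~Zelenko \cite{DaZ}. For rank 3 distributions with 6-dimensional square see \cite{DZ2}, and for recent finiteness criteria see \cite{DZ3}. When the square is 5-dimensional a new difficulty appears already in dimension six. W.~Kry\'nski \cite{K} studied the parabolic $(3,5,6)$-distributions, whose symmetry algebras can be infinite dimensional, and classified them except for one branch. Symbols of infinite type occur in all higher dimensions too \cite{DR,Kru}. A distribution with an infinite dimensional symmetry algebra has no canonical frame.

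In the absence of a frame, Cartan's method ends with an involutive system of PDEs for the unknown diffeomorphism. For analytic data the system is solved by the Cartan--K\"ahler theorem. For smooth data it may have no solutions, as V.~Guillemin and S.~Sternberg showed for $G$-structures \cite{GuS}. The classical positive results \cite{GoS,P} concern structures modelled on transitive pseudogroups, whereas a typical distribution has functional invariants.

In this paper we show that the difficulty never arises in rank 3. Let $D$ be a smooth bracket-generating distribution of rank 3 on a manifold of any dimension. We prove that near each point of an open dense set there is an integer $l$ with the following property (Theorem \ref{t3}). Another distribution $D'$ is locally equivalent to $D$ as soon as its $l$-jet at every point can be carried to an $l$-jet of $D$ by a jet of a diffeomorphism depending smoothly on the point. This obviously necessary condition involves no differential equations, so the invariants of order $l$ form a complete system. The equivalence is constructed by integrating ODEs and, at most once, passing to isothermal coordinates on a surface. For homogeneous models the conclusion holds at all points (Corollary \ref{c1}). The theorem covers the branch omitted in \cite{K}. It does not include a list of the invariants or an explicit bound for $l$. Finally, we prove that it fails in every rank greater than 3, even for a model which is a Carnot group of step 2 (Theorem \ref{t4}).

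The starting point is the reduction of \cite{K}, which we extend to all dimensions and iterate (Theorem \ref{t1}). It leads to a core which either has finite type, or is 3-dimensional, or fibres in curves over a rank 2 distribution. The main step is Lemma \ref{l13}. It says that the symmetries acting along these curves are either finite dimensional or governed by real equations of first order, however long the reduction is. The idea of solving an equivalence problem one invariant foliation at a time is taken from \cite{GoS}. Our counterexample, like that of \cite{GuS}, rests on Lewy's equation \cite{L}.

\section{Preliminaries}\label{s2}
All objects are smooth and all arguments are local. A statement holds \emph{generically} if it holds near each point of an open dense set. We pass to such sets finitely many times without comment, for instance to make ranks constant. For a distribution $D$ we write $D^2=D+[D,D]$ and $D^3=D^2+[D,D^2]$.

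\begin{definition}
Let $D$ and $D'$ be distributions on manifolds $M$ and $M'$. The germs $(D',x')$ and $(D,x)$ are \emph{$l$-equivalent} if to every $y$ near $x'$ one can assign, smoothly in $y$, an invertible $(l+1)$-jet $z(y)$ of a map $M'\to M$ with source $y$, so that $z(y)$ carries the $l$-jet of $D'$ to the $l$-jet of $D$, and $z(x')$ has target $x$. They are \emph{formally equivalent} if a formal diffeomorphism carries the Taylor series of $D'$ at $x'$ to that of $D$ at $x$.
\end{definition}

The jets $z(y)$ are not required to be the jets of a single map.

A \emph{linear system} $\cL$ for a section $S=(S^a)$ of a vector bundle $F$ is a sheaf of expressions $\sum c_{a\alpha}(x)\partial^\alpha S^a$, called its \emph{equations}, which is closed under sums, multiplication by functions and differentiation. We denote by $\cL_x$ the space of formal solutions at $x$ and by $\cL^k_x$ the space of their $k$-jets. A \emph{ranking} is a well-ordering of the derivatives $\partial^\alpha S^a$ compatible with differentiation. The following lemma goes back to Janet \cite{J}.

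\begin{lemma}\label{l1}
Fix a ranking. Generically the derivatives split into \emph{principal} and \emph{parametric} ones, in such a way that derivatives of principal ones are principal, each principal one is a combination of lower parametric ones modulo the equations, and no nonzero combination of parametric ones is an equation.
\end{lemma}
\begin{proof}
For an open set $U$ let $\Lambda(U)$ consist of the derivatives which occur, with coefficient 1, as the highest term of an equation defined on $U$. This set is closed under differentiation and grows when $U$ shrinks. By Dickson's lemma every open set contains an open $U$ such that $\Lambda(U')=\Lambda(U)$ for all nonempty open $U'\subset U$. Call the elements of $\Lambda(U)$ principal. The second property follows by induction on the ranking. If a nonzero combination of parametric derivatives were an equation, then its highest nonzero coefficient would be invertible on some $U'$, and $\Lambda(U')$ would be larger than $\Lambda(U)$.
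\end{proof}

We always work where Lemma \ref{l1} holds for all the rankings used, one of which refines the order of derivatives. Then the values of the parametric derivatives at $x$ are free coordinates on $\cL_x$. Hence each $\cL^k$ is a vector bundle, cut out by equations of order at most $k$, and an expression vanishing on all the spaces $\cL_x$ is an equation. If $P$ is a linear differential operator, then the spaces $P(\cL_x)$ are generically the formal solutions of a linear system, the \emph{image} of $\cL$. To see this, adjoin the unknown $S'=PS$ and rank all derivatives of $S$ above those of $S'$.

Let $\g^k\subset S^kT^*M\otimes F$ be the kernel of $\cL^k\to\cL^{k-1}$, with $\g^0=\cL^0$. There is an integer $k_0$ such that for $k\geq k_0$ the bundle $\cL^{k+1}$ is the prolongation of $\cL^k$ and $\g^k$ is 2-acyclic \cite{BCG,Go}. The system has \emph{finite type} if $\g^k=0$ for large $k$. A \emph{characteristic pair} at $x$ is a pair $(\xi,w)$ of nonzero elements of $T_x^*M\otimes\C$ and $F_x\otimes\C$ such that $\xi^k\otimes w\in\g^k_x\otimes\C$ for all $k\geq0$. The dual of $\bigoplus\g^k_x$ is a finitely generated graded module over the polynomials on $T^*_xM$, and the covectors $\xi$ form its support. Thus characteristic pairs exist exactly when $\cL$ has infinite type.

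\begin{lemma}\label{l2}
Let $D$ be bracket-generating. If all characteristic covectors at all points of an open set annihilate $D$, then $\cL$ has finite type.
\end{lemma}
\begin{proof}
Regard the elements $Y_i$ of a frame of $D$ as linear functions on $T^*M$. By the Nullstellensatz and Baire's theorem, a fixed power of each $Y_i$ annihilates the above module at all points of a smaller open set. Take Taylor series at one of these points. The equations define a finitely generated module $\mathcal M$ over $\R[[x]][\partial]$, and each $Y_i$ lies in the radical of the annihilator of $\mathrm{gr}\,\mathcal M$. Gabber's theorem \cite{Ga} states that this radical is closed under the Poisson bracket. So it contains all brackets of the $Y_i$, and therefore all vector fields. Then $\mathcal M$ is finitely generated over $\R[[x]]$ and $\cL_x$ is finite dimensional.
\end{proof}

A \emph{Lie system} is a linear system for vector fields such that every $\cL_x$ is a Lie algebra. The basic example is the system $\Sym(D)$ of infinitesimal symmetries of $D$. A function, distribution or complex structure $A$ is \emph{invariant} if $L_SA=0$ is an equation of $\cL$. The linear isotropy algebra $\fa_x=\g^1_x\subset\gl(T_xM)$ acts on all $\g_x^k$. Hence the connected group with Lie algebra $\fa_x\otimes\C+\C\,\id$ permutes the characteristic pairs. For each such pair, $\xi\otimes w$ is an element of rank one in $\fa_x\otimes\C$.

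We call a finite set of lines, or of complex structures, in $T_xM$ \emph{natural} if it is obtained from $\g^1_x,\ldots,\g_x^{k_0}$ by a semialgebraic rule independent of the choice of a basis.

\begin{lemma}\label{l3}
Natural lines and complex structures generically form smooth invariant fields.
\end{lemma}
\begin{proof}
Smoothness follows by stratifying the rule. The formal sections of $\cL^k$ at $x$ are combinations of the sections $j^kS'$, $S'\in\cL_x$, with formal functions as coefficients. Since $\cL_x$ is a Lie algebra, the Lie derivative along any $S\in\cL_x$ preserves the formal sections of $\cL^k$, and thus those of $\g^k$. It follows that the linear flow on $TM$ generated by any section of $\cL^1$ preserves all the bundles $\g^k$. So it preserves each natural field $A$, which means that $L_SA$ vanishes at $x$ for all $x$ and all $S\in\cL_x$.
\end{proof}

In the next lemma brackets denote the complexified tensors $\Lambda^2D\to TM/D$ and $D\otimes D^2/D\to TM/D^2$.

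\begin{lemma}\label{l4}
Let a Lie system preserve $D$, and let $(\xi,w)$ be a characteristic pair with $\xi|_D\neq0$. Then $w\in D\otimes\C$, $[w,b]=0$ for all $b\in (D\otimes\C)\cap\ker\xi$, and $[w,c]=0$ for all $c\in D^2/D$.
\end{lemma}
\begin{proof}
The endomorphism $\xi\otimes w$ preserves $D\otimes\C$, so $w\in D\otimes\C$ and the endomorphism acts by zero on $TM/D$. It is also a derivation of both brackets. Thus $\xi(a)[w,b]+\xi(b)[a,w]=0$ and $\xi(a)[w,c]=0$ for $a,b\in D\otimes\C$. Take $\xi(a)\neq0$.
\end{proof}

\section{Integration}\label{s3}
Let $\cL$ be a Lie system on $M$ and let $M'$ have the same dimension as $M$. We consider differential equations for a local diffeomorphism $\chi\colon M'\to M$. The variations $\delta\chi=S\circ\chi$ identify the tangent space to the fibre of the source map $J^k(M',M)\to M'$ at an invertible jet with the space of $k$-jets of vector fields $S$ at its target. We call such tangent vectors \emph{vertical}.

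\begin{definition}
A \emph{problem of type $\cL$} is a formally integrable equation $\cE_k\subset J^k(M',M)$, consisting of invertible jets, such that for every $l\geq k$ the vertical tangent spaces of the prolongation $\cE_l$ are the fibres of $\cL^l$. The system $\cL$ is \emph{tame} if, for targets in some open dense subset of $M$, every problem of type $\cL$ has a smooth solution through each point of each $\cE_l$.
\end{definition}

We use Goldschmidt's criterion \cite[Theorem 8.1]{Go}. It says that an equation $\cE_k$ is formally integrable if its first prolongation projects onto it, its symbol is 2-acyclic, and the prolonged symbol has constant rank. Since linearisation commutes with prolongation, we get the following.
\begin{itemize}
\item[(G)] Let $k\geq k_0$. Let $\cE_k$ be a manifold of invertible jets, fibred over $M'$, with vertical tangent spaces $\cL^k$. If each of its points lies under a point of its first prolongation, then $\cE_k$ is a problem of type $\cL$.
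\end{itemize}

\begin{lemma}\label{l5}
Let $A$ be an invariant function, distribution or complex structure, and let $\cE$ be a problem of type $\cL$. There is an object $A'$ on $M'$ such that all formal solutions of $\cE$ satisfy $\chi^*A=A'$.
\end{lemma}
\begin{proof}
The value of $\chi^*A$ at the source is a function on $\cE_k$. Its derivative along a vertical vector $j^kS$ is $\chi^*(L_SA)=0$. So it depends only on the source, and defines $A'$. Now prolong the equation $\chi^*A=A'$.
\end{proof}

Let $\Theta$ be one of the operators $\Theta\chi=\pi\circ\chi$, where $\pi\colon M\to N$ is a submersion, or $\Theta\chi=\chi^*D$. Let $\cI$ be obtained from $\cL$ by adding the linearised equation $d\pi(S)=0$, respectively $L_SD=0$. It is a Lie system. Denote by $\Theta_l$ the map which sends $j^l\chi\in\cE_l$ to the $l$-jet, respectively the $(l-1)$-jet, of $\Theta\chi$. The kernel $\cA^l\subset\cL^l$ of its vertical differential depends only on the target point. The bundle $\cI^k$ is cut out by finitely many differential consequences of the defining equations. Hence $\cA^l$ projects onto $\cI^k$ for all sufficiently large $l$.

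\begin{lemma}\label{l6}
Let $k$ be at least the order of $\cE$ and the integer $k_0$ of $\cI$. Assume that $\cA^l$ and $\cA^{l+1}$ have constant rank and project onto $\cI^k$. Let $\sigma$ be given on $M'$, and let $z$ be a section of $\cE_{l+1}$ near $x'$ such that $\Theta_{l+1}\circ z$ is the jet of $\sigma$. Then through the $k$-jet of $z(x')$ there passes a problem of type $\cI$ whose solutions solve $\cE$ and satisfy $\Theta\chi=\sigma$.
\end{lemma}
\begin{proof}
For $m=l,l+1$ the map $\Theta_m$ has constant rank. So near $z(x')$ it is a submersion onto a submanifold, and this submanifold contains the graph of the jet of $\sigma$. The preimage $Z_m$ of the graph is a manifold fibred over $M'$, with vertical tangent spaces $\cA^m$. A point of $Z_{l+1}$ determines a plane tangent to $\cE_l$, which $\Theta_l$ maps to the tangent plane of the graph. Thus $Z_{l+1}$ lies in the prolongation of $Z_l$. The projections of $Z_{l+1}$ and $Z_l$ to $k$-jets have the same constant rank, so locally they have the same image. This image satisfies (G) for $\cI$.
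\end{proof}

For $\Theta\chi=\pi\circ\chi$ all the $\cA^l$ have constant rank on one open dense set, by Lemma \ref{l1} applied to the image of $\cL$ under $d\pi$.

\begin{lemma}\label{l7}
\begin{enumerate}
\item Let $\pi\colon M\to N$ be the quotient by an invariant foliation $K$. Generically there is a Lie system $\bar\cL$ on $N$ with $\bar\cL_{\pi(x)}=\pi_*\cL_x$. If $\bar\cL$ and the subsystem $\cI$ of fields tangent to $K$ are tame, then $\cL$ is tame.
\item Let $f\colon M\to\R$ be a submersion. Assume that at each point the covectors of the characteristic pairs $(\xi,w)$ with $w(f)\neq0$ fill a set with nonempty interior. If the subsystem defined by $Sf=0$ is tame, then $\cL$ is tame.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The image of $\cL$ under $d\pi$ contains the equations saying that $d\pi(S)$ is constant along $K$. Express its other principal derivatives through the parametric ones and differentiate along $K$. This shows that the coefficients are constant along $K$, and defines $\bar\cL$.

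Let $\cE$ be a problem of type $\cL$. Lemma \ref{l5} gives a foliation $K'$ of $M'$, with quotient $\pi'\colon M'\to N'$, and for large $m$ a map $\cE_m\to J^m(N',N)$. The tangent spaces of $\cE_m$ are spanned by vertical vectors and total derivatives. The former are mapped onto $\bar\cL^m$. A total derivative along $v\in TM'$ is mapped to a total derivative along $\pi'_*v$. Hence the map has constant rank, its image $\bar\cE_m$ satisfies (G) for $\bar\cL$, and $\cE_m\to M'\times_{N'}\bar\cE_m$ is a submersion. Given a point of $\cE_m$, choose a solution $\bar\chi$ of $\bar\cE_m$ through its image. The jet of $\sigma=\bar\chi\circ\pi'$ then lifts to a section of $\cE_m$ through the given point. Apply Lemma \ref{l6} with $m=l+1$, and solve the resulting problem of type $\cI$. Since $k$ in Lemma \ref{l6} is arbitrarily large, any finite jet can be prescribed.

2. Suppose that $Sf$ satisfies an equation of order $p$ with principal symbol $q$. Applying it to a formal solution with leading term $\xi^p\otimes w$ we get $q(\xi)w(f)=0$, so $q=0$. Thus $Sf$ satisfies no equation, and the maps $\Theta_m$ for $\Theta\chi=f\circ\chi$ are submersions. Lemma \ref{l6} applies to any function $\sigma$ with the right jet at $x'$.
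\end{proof}

\begin{lemma}\label{l8}
A Lie system $\cL$ is tame in each of the following cases.
\begin{enumerate}
\item $\cL$ has finite type, or has no equations.
\item In some coordinates $(y,v)$, $v\in\R$, it consists of fields $f\partial_v$, and the equations for $f$ are generated by those of order at most 1.
\item $\dim M=2$, in some coordinates $(t,q)$ it consists of fields $g\partial_q$, and it has an equation $\partial_q^mg=\sum_{j<m}c_j\partial_q^jg$.
\item $\dim M=2$ and $\cL$ consists of all holomorphic fields of a complex structure.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Use the Frobenius theorem. If there are no equations, then $\cE_l$ is open in the jet space.

2. By Lemma \ref{l5} the functions $y\circ\chi$ are known, so the only unknown is $U=v\circ\chi$. A first order symbol for one function is involutive, so we may take $k_0=1$. By (G) the projection $\cE_1$ of $\cE$ is a problem of type $\cL$, and by dimension $\cE_l$ is open in its prolongation. Thus we have an involutive system of first order for one real function. It is solved by the method of characteristics, with arbitrary smooth data on a transversal \cite[Chapter II]{BCG}.

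3. Take $m$ minimal; by case 1 we may assume $m\geq1$. The function $t\circ\chi$ is known. Denote it again by $t$, complete it to coordinates $(t,s)$ on $M'$, and put $U=q\circ\chi$. Consider the map which sends a point of $\cE_l$, $l$ large, to
\begin{equation}\label{eq1}
(t,\,s,\,\partial_t^a\partial_s^bU),\qquad a\leq j,\quad b<m.
\end{equation}
The variation $\delta U=g\circ\chi$ satisfies a linear ODE of order $m$ in $s$. So the kernel of the vertical differential consists of the jets of those $g\in\cL_x$ which are divisible by $(t-t(x))^{j+1}$. By Lemma \ref{l1}, with the derivatives $\partial_t^a\partial_q^bg$ ranked first by $a$ and then by $b$, its codimension is constant. Hence the image $\mathcal Q_j$ is a manifold, and the projections $\mathcal Q_{j+1}\to\mathcal Q_j$ are submersions. The vertical differential of $\partial_s^mU$ vanishes on the kernel for $j=0$, so $\cE$ implies an ODE
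\begin{equation}\label{eq2}
\partial_s^mU=F(t,s,U,\ldots,\partial_s^{m-1}U).
\end{equation}
This ODE and its $t$-derivatives turn the total derivative in $s$ into a vector field on the space \eqref{eq1}, tangent to $\mathcal Q_j$. A section of $\mathcal Q_{j+1}\to\mathcal Q_j$ turns the total derivative in $t$ into a vector field on $\mathcal Q_j$. An integral curve of the latter gives Cauchy data for \eqref{eq2} on a line $s=\mathrm{const}$. For the solution $U$ with these data, the variables \eqref{eq1} lie in $\mathcal Q_j$ on that line, hence everywhere. They determine the $j$-jet of $U$ by means of \eqref{eq2}, just as they do on $\cE$. For large $j$ we obtain a solution of $\cE$ with a prescribed $j$-jet.

4. By Lemma \ref{l5} there is a complex structure on $M'$ for which $\cE_l$ consists of holomorphic jets. By dimension it is open in the set of all such jets. In isothermal coordinates \cite{Ch} each of them is the jet of a holomorphic polynomial.
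\end{proof}

\section{Reduction}\label{s4}
Let $B$ be a rank 3 distribution on $N$. Its \emph{Cartan prolongation} lives on the bundle $P(B)$ of lines in $B$, and consists at a line $\ell$ of the vectors projecting into $\ell$. Given a line field $V\subset B$, the \emph{pencil prolongation} is defined in the same way on the bundle $P(B/V)$ of planes in $B$ containing $V$. Both have rank 3. We call $V$ \emph{admissible} if $B+[V,B]$ has rank 4 and is not preserved by $V$ at any point.

Now let $D$ be a bracket-generating rank 3 distribution with $\rk\,D^2=5$. The kernel of the bracket $\Lambda^2D\to D^2/D$ is $\Lambda^2D_2$ for a unique plane field $D_2\subset D$, the \emph{square root} of $D$. If $D_2$ is not integrable, then $(D_2)^2=D$. Assume that it is integrable, and choose $Y$ in $D$ transversal to $D_2$. Then $D^2=D+[D_2,Y]$, and
$$
\beta(X,X')=[X,[X',Y]]\mod D^2
$$
is a symmetric bilinear map on $D_2$, by the Jacobi identity. Its kernel is
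$$
K=\{X\in D_2\ |\ [X,D^2]\subset D^2\}.
$$
In dimension six, the second part of the next lemma is contained in \cite[Section 3]{K}, and we follow the proof given there.

\begin{lemma}\label{l9}
If $\rk\,K=2$, then $D$ is locally the Cartan prolongation of a rank 3 distribution on $M/K$. If $\rk\,K=1$, then $D$ is locally the pencil prolongation of a rank 3 distribution on $M/K$ along an admissible line field.
\end{lemma}
\begin{proof}
If $K=D_2$, then $B=D^2/K$ is well defined on $M/K$. Since $[D_2,Y]$ spans $D^2/D$, the map $x\mapsto D_x/K_x$ is a local diffeomorphism to $P(B)$. It identifies $D$ with the Cartan prolongation.

Let $K=\spn\{X\}$, $D_2=\spn\{X,Z\}$ and $D_4=D+\spn\{[X,Y]\}$. Then $\beta(Z,Z)\neq0$, while $[Z,D_4]\subset D^2$ because $\beta(Z,X)=0$. Write $[X,[X,Y]]=h[Z,Y]$ modulo $D_4$ and take the bracket with $Z$. Modulo $D^2$ we get
$$
h\,\beta(Z,Z)=[[Z,X],[X,Y]]+[X,[Z,[X,Y]]]=0.
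$$
So $h=0$ and $X$ preserves $D_4$. Thus $B=D_4/K$ and $V=D_2/K$ are well defined on $M/K$. Since $[X,Y]\notin D$, the map $x\mapsto D_x/K_x$ is a local diffeomorphism to $P(B/V)$, identifying $D$ with the pencil prolongation. Finally $B+[V,B]=D^2/K$, and $V$ does not preserve it since $\beta(Z,Z)\neq0$.
\end{proof}

The reduced distribution is again bracket-generating, on a manifold of smaller dimension. Iterating, we get our first result.

\begin{theorem}\label{t1}
Let $D$ be a bracket-generating rank 3 distribution on $M$. Generically there is a canonical sequence of submersions
$$
M=M_r\to M_{r-1}\to\cdots\to M_0=Q
$$
and of rank 3 distributions $\Delta_i$ on $M_i$, with $\Delta_r=D$. Each $\Delta_i$, $i\geq1$, is locally the Cartan prolongation of $\Delta_{i-1}$, or its pencil prolongation along a canonical admissible line field. The \emph{core} $\Delta_0$ is of one of the following kinds:
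\begin{enumerate}
\item[(I)] $\rk\,\Delta_0^2=6$; or $\rk\,\Delta_0^2=5$ and the square root is non-integrable; or $\rk\,\Delta_0^2=5$, the square root is integrable and $K=0$;
\item[(II)] $\rk\,\Delta_0^2=4$;
\item[(III)] $\dim Q=3$ and $\Delta_0=TQ$.
\end{enumerate}
\end{theorem}

The formal symmetries of $D$ project to each $M_i$, where they preserve $\Delta_i$ and the admissible line field, if there is one. We denote by $\bar\cL$ the Lie system which $\Sym(D)$ induces on $Q$. Its formal solutions are the formal symmetries of the core that lift to $M$.

\begin{lemma}\label{l10}
If $\bar\cL$ is tame, then $\Sym(D)$ is tame. If the core is of kind (I), then $\bar\cL$ has finite type.
\end{lemma}
\begin{proof}
A formal symmetry of $\Delta_i$ which projects to zero on $M_{i-1}$ is tangent to $\Delta_i$, so it is a Cauchy characteristic. It vanishes, because $\rk\,\Delta_i^2=5$. By induction the projection to $Q$ has zero kernel, and Lemma \ref{l7} gives the first statement.

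Let $(\xi,w)$ be a characteristic pair of $\bar\cL$ with $\xi|_{\Delta_0}\neq0$. By Lemma \ref{l4} the kernel of $[w,\cdot]$ on $\Delta_0$ contains the plane $\Delta_0\cap\ker\xi$. This is impossible if $\rk\,\Delta_0^2=6$. If $\rk\,\Delta_0^2=5$, it forces this plane to be the square root, and $w$ to lie in it. In the integrable case Lemma \ref{l4} further gives $w\in K\otimes\C$. So for a core of kind (I) all characteristic covectors annihilate either $\Delta_0$ or its bracket-generating square root. Apply Lemma \ref{l2}.
\end{proof}

\section{Rank 2 case}\label{s5}
The symmetries of a rank 3 distribution may induce on a rank 2 quotient a system smaller than its full symmetry system. We therefore have to treat arbitrary Lie systems preserving a rank 2 distribution. We begin with surfaces, where the possible algebras go back to Lie.

\begin{lemma}\label{l11}
Every Lie system on a surface is tame.
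\end{lemma}
\begin{proof}
Assume first that there is an invariant line field, spanned by $\partial_q$ in coordinates $(t,q)$. The quotient system lives on a line, so it has finite type or no equations. By Lemma \ref{l7} it remains to treat a Lie system $\cI$ of fields $g\partial_q$. Rank the derivatives $\partial_t^a\partial_q^bg$ first by $a$ and then by $b$. If some $\partial_q^mg$ is principal, use case 3 of Lemma \ref{l8}. Assume that none is.

Centre the coordinates at a point $x$. Let $F_j\subset\mathfrak v=\R[[q]]\partial_q$ consist of the coefficients of $t^j$ in those elements of $\cI_x$ which are divisible by $t^j$. Then $F_0=\mathfrak v$ and $[F_i,F_j]\subset F_{i+j}$. The algebra $\mathfrak v$ is simple: a nonzero ideal is stable under $\mathrm{ad}\,\partial_q$, so it contains a field $S$ with $S(0)\neq0$, and $[S,\mathfrak v]=\mathfrak v$. If some $\partial_t\partial_q^bg$ is parametric, then $F_1\neq0$. Hence all $F_j$ equal $\mathfrak v$, and $g$ satisfies no equation. Otherwise $\cI$ is generated by one equation $\partial_tg=Pg$, where $P$ is an operator in $\partial_q$, say of order $p$. As $\cI_x$ is a Lie algebra, $P|_{t=0}$ is a derivation of $\mathfrak v$. Apply it to the bracket of $e^{aq}\partial_q$ and $e^{bq}\partial_q$. At a point where the leading coefficient of $P$ is nonzero, the terms of highest degree give $(a+b)^p=a^p+b^p$. So $P=0$ or $p=1$. In all these cases, case 2 of Lemma \ref{l8} applies.

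Now let $\cL$ be any Lie system of infinite type. The algebra $\fa\otimes\C$ contains an element of rank one, so $\fa$ is not scalar. If $\fa$ is reducible, it has one or two invariant lines. They are natural, and we are done by Lemma \ref{l3}. If $\fa\supset\fsl(2,\R)$, then any submersion $f$ satisfies the hypothesis of part 2 of Lemma \ref{l7}, and the subsystem $Sf=0$ preserves the line field $\ker df$. In the remaining case $\fa\subset\gl(1,\C)$ for a complex structure which is natural up to sign, so $\cL$ consists of holomorphic fields. Up to scale, the characteristic pairs can only be $(dz,\partial_z)$ and its conjugate, and both occur since $\cL$ is real. So every $\g^k$ has rank 2, and $\cL$ contains all holomorphic fields. Use case 4 of Lemma \ref{l8}.
\end{proof}

\begin{lemma}\label{l12}
Let $\dim T=3$, and let $\fa\subset\gl(T)$ be a real Lie algebra such that $\fa\otimes\C$ contains an element of rank one. Then either $\fa$ determines a nonempty finite set of natural lines, or $\fa+\R\,\id\supset P^\perp\otimes P$ for some plane $P\subset T$.
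\end{lemma}
\begin{proof}
We may assume that $\id\in\fa$. If the invariant lines form a nonempty finite set, we are done. If there are infinitely many, then $\fa$ acts by scalars on a unique plane $P=\ker\eta$, and $\fa=\R\,\id+\eta\otimes W$ for a subspace $W\neq0$. Either $W\supset P$, or one of $W$ and $W\cap P$ is a line.

Suppose that there is no invariant line, but there is an invariant plane $P$. It is irreducible, so $\fa\cap(P^\perp\otimes P)$ is zero or all of $P^\perp\otimes P$. If it is zero, then $\fa$ embeds in $\gl(P)\oplus\gl(T/P)$. Then either $\fa$ is abelian and has an element with non-real eigenvalues, or $[\fa,\fa]\cong\fsl(2,\R)$. The real eigenline of that element, or the line annihilated by $[\fa,\fa]$, is invariant, which is a contradiction.

Finally, an irreducible $\fa$ is $\gl(T)$ or a conformal algebra. A complex conformal algebra in dimension 3 has no element of rank one.
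\end{proof}

\begin{theorem}\label{t2}
Every Lie system preserving a bracket-generating rank 2 distribution $E$ on a manifold $N$ is tame.
\end{theorem}
\begin{proof}
We use induction on $\dim N$, starting from Lemma \ref{l11}, and we may assume infinite type. By Lemma \ref{l2} there are characteristic pairs $(\xi,w)$ with $\xi|_E\neq0$ at a dense set of points. The condition is semialgebraic in the symbols, so it holds generically.

Let $\dim N\geq4$. By Lemma \ref{l4} the bracket $E\otimes E^2/E\to TN/E^2$ has a kernel, so $\rk\,E^3=4$. The kernel is an invariant line field $K\subset E$ preserving $E^2$. The quotient system preserves the rank 2 distribution $E^2/K$, and a symmetry of $E$ tangent to $K$ is zero. Apply Lemma \ref{l7}.

Let $\dim N=3$, so that $E$ is contact. Suppose that there is an invariant line field. The quotient system is tame by Lemma \ref{l11}. If the line field lies in $E$, then a contact field tangent to it is zero. If it is transversal to $E$, then the contact fields $fS_0$ tangent to it satisfy equations expressing the derivatives of $f$ along $E$ through $f$. They form a system of finite type by Lemma \ref{l2}. Thus the system is tame.

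Suppose now that there is no natural line. By Lemma \ref{l4} we have $w\in E\otimes\C$ and $\xi(w)=0$, so $\xi\otimes w$ induces a nonzero nilpotent operator on $E\otimes\C$. Hence $\fa|_E$ either has exactly one invariant line, which is excluded, or contains $\fsl(E)$. By Lemma \ref{l12}, $\fa+\R\,\id$ contains some $P^\perp\otimes P$, and $P=E$ because $E$ is invariant. So the orbit of $\xi$ is open, and the orbit of $w$ is open in $E\otimes\C$. Part 2 of Lemma \ref{l7} applies to any $f$ with $df|_E\neq0$. The subsystem $Sf=0$ preserves the line field $E\cap\ker df$, so it is tame.
\end{proof}

\section{Rank 3 case}\label{s6}
We return to the notation of Theorem \ref{t1}. If the core is of kind (II), then the kernel of the bracket on $\Delta_0$ is an invariant line field $C\subset\Delta_0$ with $[C,\Delta_0]\subset\Delta_0$. For a core of kind (III), any invariant line field has these properties. In both cases $\Delta_0$ is the preimage of a bracket-generating rank 2 distribution $E$ on $N=Q/C$. Choose coordinates $(y,v)$ on $Q$ with $C=\spn\{\partial_v\}$, and let $\cI$ be the subsystem of $\bar\cL$ consisting of fields $f\partial_v$.

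\begin{lemma}\label{l13}
Generically, $\cI$ either has finite type or is generated by its equations of order at most 1 in $f$.
\end{lemma}
\begin{proof}
Assume infinite type. Choose functions $t,q$ on $N$ with $dt,dq$ independent on $E$. The infinite jets of integral curves of $\Delta_0$ parametrised by $t$ form a space $\mathcal J$ with coordinates $y$, $v_0=v$, and $q_j,v_j$ for $j\geq1$, the latter being the $t$-derivatives of $q$ and $v$. Functions on $\mathcal J$ depend on finitely many coordinates. Let $\bD$ be the total derivative in $t$.

An integral curve of a distribution lifts to its Cartan prolongation by its tangent line. If it is transversal to $V$, it lifts to the pencil prolongation by the plane spanned by its tangent line and $V$. All generic integral curves of the prolongations arise in this way. So on an open subset of $\mathcal J$ we have compatible submersions $\rho_i\colon\mathcal J\to M_i$. The images of $\bD$ along a fibre of $\rho_i$ fill an open set of directions in $\Delta_i$. The functions on $M_i$ are functions of the coordinates on $M_{i-1}$ and of their first $\bD$-derivatives. Let $n_i$ be the largest $j$ such that a function on $M_i$ depends on $v_j$. After shrinking, these numbers do not change on smaller open sets, and
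\begin{equation}\label{eq3}
n_0=0,\qquad n_i\leq n_{i-1}+1.
\end{equation}

The field $f\partial_v$ lifts to $\mathcal J$ as $S=\sum_j(\bD^jf)\partial_{v_j}$, which commutes with $\bD$. If $f$ is a formal solution of $\cI$, then $S$ projects to every $M_i$. That is,
\begin{equation}\label{eq4}
W(SF)=0
\end{equation}
for all functions $F$ on $M_i$ and all vector fields $W$ tangent to the fibres of $\rho_i$. Conversely, if \eqref{eq4} holds for $i=r$, then $S$ projects to $M$. The projection preserves $D$, since $D$ is spanned by the images of $\bD$. So $f$ solves $\cI$.

We now regard $f$ as an indeterminate and consider linear differential expressions in $f$ whose coefficients are functions on $\mathcal J$. Let $\cN$ be the module of expressions vanishing on all formal solutions of $\cI$. It is generated by the equations of $\cI$. Let $\cN_1\subset\cN$ be generated by the equations of order at most 1 and their derivatives. Both modules are stable under all vector fields on $\mathcal J$, and every element of $\cN$ of order at most 1 lies in $\cN_1$. We have to show that the expressions \eqref{eq4} lie in $\cN_1$. Put
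$$
\mathcal B=\cN_1+\spn\{f,\bD f,\bD^2f,\ldots\}.
$$
This module is stable under $\bD$. We claim:
\begin{itemize}
\item[($*$)] if an element of $\cN$ is the sum of an element of $\mathcal B$ and an expression of order at most 1, then it lies in $\cN_1$.
\end{itemize}
Indeed, modulo $\cN_1$ it equals $\sum_{j=2}^mc_j\bD^jf$ plus an expression of order at most 1. Suppose that $c_m\neq0$ on an open set. Pull the relation back by a local section of $\rho_0$. We get an equation of $\cI$ with principal symbol $c_m\,\xi(Y)^m$, where $Y$ is the image of $\bD$ along the section. Three suitable sections give a frame of $\Delta_0$. So all characteristic covectors annihilate $\Delta_0$, and $\cI$ has finite type by Lemma \ref{l2}. This contradiction shows that all $c_j$ vanish, and ($*$) follows.

For a vector field $W$ on $\mathcal J$ put $W_0=W$ and $W_{b+1}=[W_b,\bD]$. Each $W_bf$ is an expression of order at most 1, and
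\begin{equation}\label{eq5}
W\bD^jf=\sum_{b=0}^j\binom{j}{b}\bD^{j-b}(W_bf).
\end{equation}
We prove by induction on $i$ that, if $W$ is tangent to the fibres of $\rho_i$, then
\begin{equation}\label{eq6}
W_bf\in\mathcal B\qquad\text{for all } b\leq n_i.
\end{equation}
For $i=0$ we have $Wf=0$. Let $i\geq1$ and $n=n_i$. The field $W$ is also tangent to the fibres of $\rho_{i-1}$, so by \eqref{eq3} we know \eqref{eq6} for $b<n$. For a function $F$ on $M_i$, formula \eqref{eq5} gives
\begin{equation}\label{eq7}
W(SF)=\sum_{j\leq n}W(F_{v_j})\,\bD^jf+\sum_{j\leq n}F_{v_j}\,W\bD^jf
=F_{v_n}W_nf\mod\mathcal B.
\end{equation}
The left hand side lies in $\cN$. By ($*$) it lies in $\cN_1$. Choosing $F$ with $F_{v_n}\neq0$, we get $W_nf\in\mathcal B$ from \eqref{eq7}. This completes the induction, and on the way we have shown that all the expressions \eqref{eq4} lie in $\cN_1$.
\end{proof}

A core of kind (III) need not carry an invariant line field. The next lemma shows that it does in all the cases which matter.

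\begin{lemma}\label{l14}
Let the core be of kind (III). If $\bar\cL$ has infinite type and at least one step in Theorem \ref{t1} is a pencil prolongation, then generically $\bar\cL$ has an invariant line field.
\end{lemma}
\begin{proof}
By Lemma \ref{l3} it is enough to find natural lines. Suppose that there are none. The vectors $w$ of the characteristic pairs span the complexification of a real subspace, which then cannot be a line. So there are characteristic pairs $(\xi_1,w_1)$ and $(\xi_2,w_2)$ with $w_1,w_2$ independent. Also, by Lemma \ref{l12}, $\fa+\R\,\id\supset P^\perp\otimes P$ for a plane $P$.

Let the lowest pencil prolongation be taken along $V\subset\Delta_k$. Then $k\geq1$, because $\Delta_k+[V,\Delta_k]$ has rank 4. The distribution $\Delta_k$ is the $k$-fold Cartan prolongation of $TQ$. In jet coordinates $t\in\R$ and $x_0,\ldots,x_k\in\R^2$ it is spanned by $\partial_t+\sum_{j<k}x_{j+1}\cdot\partial_{x_j}$ and the two fields $\partial_{x_k}$. The rank condition forces $V$ to lie in the square root, so $V$ is spanned by $a\cdot\partial_{x_k}$, say with $a=(1,c)$.

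Fix a generic fibre of $M_k\to M_{k-1}$, an open subset of the $x_k$-plane. We claim that $V$ is invariant under all translations of this plane. Let $k\geq2$. A formal field whose leading term is $\gamma\in\g^k$ acts on the fibre as the translation by $\gamma(Y,\ldots,Y)$ modulo $Y=(1,x_1)$. For $\gamma=\xi_i^k\otimes w_i$ and generic $Y$, these two translations span the complexified plane. If $k=1$, choose $t$ so that $P=\ker dt$ at the point under the fibre. Then $P^\perp\otimes P$ acts by all translations, and scalars act trivially. Since $\bar\cL$ preserves $V$, the claim follows.

Thus $c$ is constant on the fibre. We have $\Delta_k+[V,\Delta_k]=\Delta_k+\spn\{a\cdot\partial_{x_{k-1}}\}$, and along the fibre $[a\cdot\partial_{x_k},\,a\cdot\partial_{x_{k-1}}]\in\Delta_k$. So $V$ is not admissible, a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t3}
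Let $D$ be a smooth bracket-generating distribution of rank 2 or 3 on a manifold $M$ of any dimension. Every point of some open dense subset of $M$ has a neighbourhood $U$ and an integer $l$ with the following property. For $x\in U$, a germ $(D',x')$ of a smooth distribution is equivalent to $(D,x)$ if and only if it is $l$-equivalent to $(D,x)$.
\end{theorem}
\begin{proof}
We first show that $\Sym(D)$ is tame. In rank 2 this is Theorem \ref{t2}. In rank 3, by Lemma \ref{l10}, it is enough to show that $\bar\cL$ is tame, and we may assume that it has infinite type. Then the core is of kind (II) or (III). If it is of kind (III) and all steps are Cartan prolongations, then every vector field on $Q$ lifts to $M$, and $\bar\cL$ has no equations. In all other cases we have an invariant line field $C$ as above, by Lemma \ref{l14} for kind (III). The system induced on $Q/C$ is tame by Theorem \ref{t2}. The subsystem $\cI$ is tame by Lemmas \ref{l13} and \ref{l8}. So $\bar\cL$ is tame by Lemma \ref{l7}.

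Now apply Lemma \ref{l6} with $\cE$ the set of all invertible jets and $\Theta\chi=\chi^*D$, so that the subsystem in that lemma is $\Sym(D)$. Fix $k\geq k_0$, then a sufficiently large $l$, and then a generic open set $U$ on which $\cA^l$ and $\cA^{l+1}$ have constant rank and all problems of type $\Sym(D)$ are solvable. These choices depend only on $D$. An $l$-equivalence is exactly a section $z$ as in Lemma \ref{l6}, with $\sigma=D'$. We obtain a problem of type $\Sym(D)$ through the $k$-jet of $z(x')$. Its solution through this jet satisfies $\chi(x')=x$ and $\chi^*D=D'$. The converse is obvious.
\end{proof}

The smooth dependence on the point can be dropped in the following two situations.

\begin{corollary}\label{c1}
Let $D$ and $D'$ be smooth bracket-generating distributions of rank 2 or 3.
\begin{enumerate}
\item Suppose that both live on $M$, and that $(D',x)$ is formally equivalent to $(D,x)$ for every $x$. Then $(D',x)$ is equivalent to $(D,x)$ for all $x$ in a set containing an open dense subset of $M$.
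\item Suppose that all germs of $D$ and $D'$ are formally equivalent to one another. Then they are all equivalent. In particular, a formally homogeneous distribution is locally homogeneous, and a distribution which is formally equivalent at every point to a left-invariant one is locally equivalent to it at every point.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $U$ and $l$ as in the proof of Theorem \ref{t3}. The map $\Theta_{l+1}$ has constant rank on the jets with target in $U$.

1. Cover the invertible $(l+1)$-jets with equal source and target in $U$ by countably many compact sets $B_i$, each contained in an open set on which $\Theta_{l+1}$ is a submersion onto a submanifold. The closed sets $\{x\ |\ j^l_xD'\in\Theta_{l+1}(B_i)\}$ cover $U$. By Baire's theorem their interiors have dense union. Near a point $x$ of such an interior, the section $j^lD'$ lifts through $\Theta_{l+1}$ to a smooth section whose value at $x$ lies in $B_i$. This is an $l$-equivalence.

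2. Fix $x\in U$. The $l$-jets of distributions on $M'$ which are equivalent to $j^l_xD$ form a bundle whose fibres are orbits of a real algebraic group, hence embedded submanifolds. The invertible $(l+1)$-jets with target $x$ submerse onto this bundle, and $j^lD'$ is a section of it. So every germ of $D'$ is $l$-equivalent to $(D,x)$. The same applies to $D$ itself.
\end{proof}

\begin{remark}
Apart from the implicit function theorem, the proof integrates equations only in Lemma \ref{l8}. Cases 1--3 of that lemma require only ODEs. Case 4 occurs at most once.
\end{remark}

\section{Models and a counterexample}\label{s7}
We first locate the branch omitted in \cite{K}. There the distribution obtained after one reduction is the Cartan distribution on $J^1(\R,\R^2)$, and $V$ is tangent to the fibres over $J^0(\R,\R^2)$. In terms of Theorem \ref{t1}, the core is of kind (III), the first step is a Cartan prolongation, and the second is a pencil prolongation. The computation in Lemma \ref{l14} shows that $V$ is admissible exactly when its integral curves in the projective planes $P(T_yQ)$ have no inflection points. So the branch consists of the 3-manifolds whose projectivised tangent spaces are locally foliated by such curves, and Theorem \ref{t3} solves its equivalence problem at generic points.

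This branch also shows that isothermal coordinates cannot be avoided. Let $\Sigma$ be a surface with a metric $h$, let $Q=\Sigma\times\R$, and let $V$ be tangent to the conics $h=c\,dt^2$, $c>0$. An equivalence of two such distributions descends to $Q$ and preserves the pencil of quadratic forms spanned by $h$ and $dt^2$. It therefore preserves the member $h$ of rank 2 up to scale, and induces a conformal map of the surfaces. Conversely, a conformal map induces an equivalence. Thus finding an equivalence with the model $\Sigma=\R^2$ amounts to finding isothermal coordinates.

In rank 4 a complex first order equation in three variables can appear in the same way, and such an equation need not be solvable. On $\C\times\R$, with coordinates $(z,s)$, consider the operator
$$
L=\partial_{\bar z}-iz\partial_s.
$$
Lewy \cite{L} constructed a smooth function $g(z,s)$ such that $Lh=g$ has no smooth solution on any open set. On $\R^7=\C\times\R\times\C^2$, with coordinates $(z,s,u,p)$, let $D_g$ be the rank 4 distribution annihilated by the real and imaginary parts of
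$$
\theta=ds+iz\,d\bar z-i\bar z\,dz,\qquad du-p\,dz-g\,d\bar z.
$$
Its complexification is spanned by $A=L+g\partial_u+\bar p\,\partial_{\bar u}$, $\bar A$, $\partial_p$ and $\partial_{\bar p}$. The nonzero brackets of these fields are
\begin{equation}\label{eq8}
[\partial_p,\bar A]=\partial_u,\qquad[\partial_{\bar p},A]=\partial_{\bar u},\qquad
[A,\bar A]=2i\partial_s+(L\bar g)\partial_{\bar u}-(\bar Lg)\partial_u.
\end{equation}
So $D_g$ has growth vector $(4,7)$. The distribution $D_0$, obtained by putting $g=0$, is the left-invariant distribution of a Carnot group of step 2.

\begin{theorem}\label{t4}
For Lewy's function $g$, the germs $(D_g,x)$ and $(D_0,x)$ are formally equivalent, and $l$-equivalent for every $l$, at all points $x\in\R^7$. No germ of $D_g$ is equivalent to a germ of $D_0$. Theorem \ref{t3} and both parts of Corollary \ref{c1} fail in every rank greater than 3.
\end{theorem}
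\begin{proof}
Since $L$ has a nonzero coefficient at $\partial/\partial\,\mathrm{Re}\,z$, the equation $Lh=g$ has a formal solution at each point, with Taylor coefficients depending smoothly on the point. Adding an affine function of $z$, we can make $h$ and $\bar Lh$ vanish at that point. We have $dh=\bar Lh\,dz+Lh\,d\bar z$ modulo $\theta$. So the formal map $(u,p)\mapsto(u-h,\,p-\bar Lh)$ fixes the point and carries $D_g$ to $D_0$. This proves the first statement.

Let $w=aA+b\bar A+c\partial_p+e\partial_{\bar p}$. By \eqref{eq8}, the map $[w,\cdot]$ from $D_g$ to $T\R^7/D_g$ has rank at most one if and only if $a=b=ce=0$. So an equivalence $\varphi$ from an open part of $D_g$ to $D_0$ permutes the complex lines spanned by $\partial_p$ and $\partial_{\bar p}$. The symmetry $(z,s,u,p)\mapsto(\bar z,-s,\bar u,\bar p)$ of $D_0$ exchanges them, so we may assume that $\varphi$ preserves each. The kernel of $[\partial_p,\cdot]$ is $\spn\{\partial_p,\partial_{\bar p},A\}$, and its square is
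$$
\cV_g=\spn\{\partial_p,\ \partial_{\bar p},\ \partial_{\bar u},\ L+g\partial_u\}.
$$
Hence $\varphi_*\cV_g=\cV_0$. The differentials of $z$, $s+i|z|^2$ and $u$ span the annihilator of $\cV_0$. As $\partial_u\notin\cV_g$, the pullback $F$ of one of these three functions has $F_u\neq0$ at a given point. The function $F$ is independent of $p$, is holomorphic in $u$, and satisfies $LF+gF_u=0$. Near the given point a level set of $F$ is a smooth graph $u=h(z,s)$. Applying $L$ to $F(z,s,h)=\mathrm{const}$ we get $Lh=g$, which is impossible.

In higher rank, take the products of $D_g$ and $D_0$ with $T\R^m$. The added directions are exactly the Cauchy characteristics, so an equivalence of the products would descend to $\R^7$.
\end{proof}

{\bf Open problem.} Find an explicit bound for the order $l$ in Theorem \ref{t3} in terms of $\dim M$, and describe the set of points at which the conclusion of the theorem fails.

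\end{document}
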